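\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Closed ranges and the splitting problem]{Closed ranges and the exact order in the splitting problem for selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear operators for which the Repov\v{s}--Semenov splitting problem is solvable for set-valued mappings with uniformly convex images. The number of summands is arbitrary. Uniformly continuous selections always split if and only if all partial ranges of the operator are closed. Continuous selections always split (for images with nonempty interior) if and only if the closure of each partial range is a partial range. We construct a canonical splitting and estimate its modulus of continuity. For two summands and moduli of convexity of power type $q$ we find the best H\"older exponent for every nondegenerate operator: it is $1/q$ or $1/q^2$. For $n$ summands the exponent is at least $1/q^n$, and this is sharp.
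\end{abstract}

\maketitle

\section{Introduction}

Michael's theorem \cite{Michael} provides a continuous selection for every lower semicontinuous mapping from a paracompact space to the nonempty closed convex subsets of a Banach space. Lower semicontinuity is easily destroyed when a linear equation is added to the constraints, even if the sets move in a Lipschitz way. It is natural to ask for which equations uniform convexity of the sets prevents this, and how regular the selections can then be.

All Banach spaces below are real. We write $B_r(a)$ for the closed ball with center $a$ and radius $r$, and $h$ for the Hausdorff distance. The supporting function of a set $A$ is $s(p,A)=\sup_{x\in A}\la p,x\ra$. We use Polyak's notion of uniform convexity \cite{Polyak} in the following form.

\begin{Def}
A \emph{modulus} is a nondecreasing function $\delta$ on $[0,\infty)$ such that $\delta(0)=0$ and $0<\delta(r)\le\min\{r,r^2\}$ for $r>0$. The class $\K(\delta,D)$ consists of the nonempty closed convex sets $A$ of diameter at most $D$ such that
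$$
B_{\delta(\|x-y\|)}\left(\frac{x+y}2\right)\subset A,\qquad \forall x,y\in A .
$$
A set is \emph{uniformly convex} if it belongs to one of these classes. For $\delta(r)=c\min\{r,1\}^q$, where $q\ge2$ and $0<c\le1$, we denote the class by $\K_q(c,D)$.
\end{Def}

Singletons are allowed. The upper bound on $\delta$ is a normalization, since $\delta$ may always be decreased. In dimension at least two, the modulus of a convex body is $O(r^2)$ in any case, and it controls the diameter \cite[Corollary 2.3, Theorem 2.1]{BR2}. We put
$$
\delta^{-1}(s)=\sup\{r\ge0\mid\delta(r)\le s\}\in[0,\infty].
$$
This function is nondecreasing and continuous from the right, $\delta^{-1}(0)=0$, and $\delta^{-1}(s)\ge s$.

Let $E_1,\dots,E_n$ be nonzero Banach spaces, let $X=E_1\oplus\dots\oplus E_n$ carry the maximum norm, and let $L:X\to E$ be a bounded linear operator into a Banach space. Put $I=\{1,\dots,n\}$. For $S\subset I$ let $X_S=\bigoplus_{i\in S}E_i\subset X$, let $x_S\in X_S$ be the corresponding part of $x\in X$, and let $L_S$ be the restriction of $L$ to $X_S$. For $S=\{i\}$ we use the subscript $i$.

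\begin{Def}
The subspaces $V_S=L(X_S)$, $S\subset I$, are the \emph{partial ranges} of $L$. We consider two conditions:
\begin{gather}
\text{every partial range is closed;}\label{U}\\
\text{the closure of every partial range is a partial range.}\label{W}
\end{gather}
\end{Def}

For a surjection with $n=2$, condition \eqref{U} says that $V_1$ and $V_2$ are closed. Condition \eqref{W} says that each of them is closed or dense.

Let $F_i:T\to2^{E_i}$ be set-valued mappings, $F=F_1\times\dots\times F_n$, and let $f(t)\in L(F(t))$ be a selection. A \emph{splitting} of $f$ is a family of selections $f_i(t)\in F_i(t)$ with $L(f_1(t),\dots,f_n(t))=f(t)$. Repov\v{s} and Semenov \cite{RS1} asked, for $n=2$ and surjective $L$, when a continuous $f$ has a continuous splitting. For general convex images the answer is negative already in $\R^3$. For strictly convex finite-dimensional images it is positive if $\ker L$ is transversal to both summands \cite{BR1,RS2}.

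The closest earlier result is Theorem 3.2 of Balashov and Repov\v{s} \cite{BR2}. It gives a uniformly continuous splitting when $n=2$, the spaces $E_i$ are uniformly convex, the images have a common modulus and contain balls of a fixed radius, and
\begin{equation}\label{trans}
\min\{\|w_1\|,\|w_2\|\}\ge c\|w\|,\qquad\forall w\in\ker L,
\end{equation}
for some $c>0$. Its proof estimates the Hausdorff distance between solution sets and then applies a metric projection. In Hilbert spaces these two steps yield at best the H\"older exponent $1/4$. Later work of Balashov and Repov\v{s} \cite{BR3} and of Ivanov \cite{Ivanov} treats intersections of a uniformly convex set with a weakly convex one; nonconvex images are not considered here. For sections of a single uniformly convex set by parallel planes, the role of $\delta^{-1}$ is known from Reif \cite{Reif} and Balashov \cite{Balashov}.

We show that \eqref{U} is necessary and sufficient for uniformly continuous splitting, and \eqref{W} for continuous splitting (Theorems \ref{split}, \ref{lsc} and \ref{necessity}). We also find the exact order for two summands (Theorems \ref{split} and \ref{exact}). Let $L$ be a noninjective surjection with $L_1,L_2\ne0$ and $\dim X\ge3$, and suppose that the norms of $E_1,E_2$ have modulus of convexity of power type $q$. For Lipschitz data with images in $\K_q(c,D)$ there are three possibilities.
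\begin{itemize}
\item If $V_1$ or $V_2$ is not closed, then even uniform continuity fails.
\item If both are closed, $V_1\cap V_2\ne\{0\}$, and one of $L_1,L_2$ is neither injective nor surjective, then the best H\"older exponent is $1/q^2$.
\item In all other cases, and in particular under \eqref{trans}, it is $1/q$.
\end{itemize}

The midpoint arguments below descend from \cite{BR1,BR2}. Instead of projecting, we minimize a sum of functions built from the sets themselves. Such a minimizer remains a minimizer when some coordinates are frozen, a property familiar from allocation theory \cite{Lensberg}. The resulting induction and the iterated exponents are analogous to facial reduction \cite{BW} and to the error bounds of Wang and Pang \cite{WP} and Sturm \cite{Sturm}.

\section{Uniformly convex sets and their canonical points}

For a nonempty bounded closed convex set $A$ in a nonzero Banach space put
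$$
\sigma_A(x)=\sup_{\|p\|=1}\bigl(\la p,x\ra-s(p,A)\bigr),\qquad \varphi_A(x)=e^{\sigma_A(x)} .
$$
Thus $\sigma_A$ is the signed distance to the boundary of $A$. Both functions are convex. By the separation theorem, for $r\ge0$ the inequality $\sigma_A(x)\le-r$ is equivalent to $B_r(x)\subset A$. Since $|s(p,A)-s(p,A')|\le h(A,A')$ for unit $p$, we have
\begin{equation}\label{sigma}
|\sigma_A(x)-\sigma_{A'}(x')|\le\|x-x'\|+h(A,A').
\end{equation}
The exponential is $1$-Lipschitz on $(-\infty,0]$. Hence
\begin{equation}\label{phi}
|\varphi_A(x)-\varphi_{A'}(x')|\le\|x-x'\|+h(A,A'),\qquad x\in A,\ x'\in A'.
\end{equation}

\begin{Lm}\label{gap}
Let $A\in\K(\delta,D)$ and $\gamma=e^{-2D}/8$. Then for all $x,y\in A$
$$
\varphi_A\left(\frac{x+y}2\right)\le\frac{\varphi_A(x)+\varphi_A(y)}2-\gamma\,\delta\left(\frac{\|x-y\|}2\right).
$$
\end{Lm}

\begin{proof}
Put $m=(x+y)/2$, $\rho=\|x-y\|$, $r_1=-\sigma_A(x)$, $r_2=-\sigma_A(y)$, $r=(r_1+r_2)/2$ and $b=|r_1-r_2|$. Then $0\le r\le D$, and $b\le\rho\le D$ by \eqref{sigma}.

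If $\|v\|\le1$, then $x+r_1v$ and $y+r_2v$ belong to $A$ and are at distance at least $\rho-b$. So $B_{\delta(\rho-b)}(m+rv)\subset A$. As $v$ is arbitrary, $\sigma_A(m)\le-r-\delta(\rho-b)$. Consequently
$$
\frac{\varphi_A(x)+\varphi_A(y)}2-\varphi_A(m)\ge
e^{-D}\left[\left(\cosh\frac b2-1\right)+\left(1-e^{-\delta(\rho-b)}\right)\right].
$$
Both terms in the brackets are nonnegative. If $b\ge\rho/2$, the first is at least $b^2/8\ge\delta(\rho/2)/8$. If $b<\rho/2$, the second is at least $1-e^{-\delta(\rho/2)}\ge e^{-D}\delta(\rho/2)$.
\end{proof}

Let $A=A_1\times\dots\times A_n$ with uniformly convex $A_i\subset E_i$, and let $G\subset E$ be a closed convex set meeting $L(A)$. Put
$$
H(A,G)=\{x\in A\mid Lx\in G\},\qquad \Phi_A(x)=\sum_{i=1}^n\varphi_{A_i}(x_i).
$$

\begin{Lm}\label{canon}
The function $\Phi_A$ has a unique minimum point $z(A,G)$ on $H(A,G)$. If $G=\{f\}$ and $x=z(A,f)$, then for every nonempty $S\subset I$ the vector $x_S$ is the minimum point associated with the operator $L_S$, the sets $A_i$, $i\in S$, and the right-hand side $Lx_S$.
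\end{Lm}

\begin{proof}
The set $H(A,G)$ is nonempty, closed and convex, and $\Phi_A$ is continuous and positive. All $A_i$ lie in one class $\K(\delta,D)$. By Lemma \ref{gap},
$$
\gamma\,\delta(\|x-y\|/2)\le\tfrac12\bigl(\Phi_A(x)+\Phi_A(y)\bigr)-\inf_{H(A,G)}\Phi_A,\qquad x,y\in H(A,G).
$$
Thus every minimizing sequence is Cauchy, and the minimum point exists and is unique. If the last assertion failed, replacing $x_S$ by a better vector would decrease $\Phi_A$ without changing $Lx$.
\end{proof}

We call $z(A,G)$ the \emph{canonical point}. It does not depend on $\delta$ or $D$. By the open mapping theorem we can fix $\kappa\ge1$ such that, whenever $V_S$ is closed,
\begin{equation}\label{kappa}
\forall e\in V_S\quad\exists u\in X_S:\qquad Lu=e,\quad\|u\|\le\kappa\|e\| .
\end{equation}

\begin{Lm}\label{key}
Suppose that $V_I$ is closed. There is $K\ge1$, depending only on $n$, $\kappa$, $\|L\|$ and $D$, with the following property. Let $A_i\in\K(\delta,D)$, let $A_i'$ be uniformly convex, and let $G,G'\subset V_I$ be closed convex sets meeting $L(A)$ and $L(A')$ respectively. Suppose that $h(A_i,A_i')\le\ep$ for all $i$ and $h(G,G')\le\ep$. Put $x=z(A,G)$ and $x'=z(A',G')$. Then for every nonempty $R\subset I$ with $V_R=V_I$
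$$
\min_{i\in R}\|x_i-x_i'\|\le3\delta^{-1}(K\ep).
$$
\end{Lm}

\begin{proof}
Since $\delta^{-1}$ is continuous from the right, we may assume that all these Hausdorff distances are less than $\ep$. Choose $y\in A$, $y'\in A'$, $g\in G$ and $g'\in G'$ within $\ep$ of $x'$, $x$, $Lx'$ and $Lx$ respectively. Put
$$
m=\frac{x+y}2,\qquad m'=\frac{x'+y'}2,\qquad\rho=\min_{i\in R}\|x_i-y_i\|,\qquad\beta=\kappa(1+\|L\|).
$$
Then $\|m-m'\|\le\ep$. By \eqref{kappa} there are $u,u'\in X_R$ of norm at most $\beta\ep$ with $Lu=(g-Ly)/2$ and $Lu'=(g'-Ly')/2$. Hence
$$
L(m+u)=\frac{Lx+g}2\in G,\qquad L(m'+u')=\frac{Lx'+g'}2\in G'.
$$

We claim that $\delta(\rho/2)\le K\ep$ for $K=2n(\beta+2)/\gamma$. This is clear if $\delta(\rho)<(\beta+2)\ep$, so assume the opposite inequality. For $i\in R$ we have $\sigma_{A_i}(m_i)\le-\delta(\rho)$. By \eqref{sigma},
$$
\sigma_{A_i}(m_i+u_i)\le0,\qquad\sigma_{A_i'}(m_i'+u_i')\le-\delta(\rho)+(\beta+2)\ep\le0 .
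$$
For $i\notin R$ we have $u_i=u_i'=0$. Therefore $m+u\in H(A,G)$ and $m'+u'\in H(A',G')$. By minimality, \eqref{phi}, Lemma \ref{gap} and the convexity of $\Phi_{A'}$,
\begin{align*}
\Phi_A(x)&\le\Phi_A(m+u)\le\tfrac12\bigl(\Phi_A(x)+\Phi_A(y)\bigr)-\gamma\,\delta(\rho/2)+n\beta\ep,\\
\Phi_{A'}(x')&\le\Phi_{A'}(m'+u')\le\tfrac12\bigl(\Phi_{A'}(x')+\Phi_{A'}(y')\bigr)+n\beta\ep .
\end{align*}
Also $\Phi_A(y)\le\Phi_{A'}(x')+2n\ep$ and $\Phi_{A'}(y')\le\Phi_A(x)+2n\ep$ by \eqref{phi}. Adding the two displayed inequalities, we get $\gamma\,\delta(\rho/2)\le2n(\beta+1)\ep$, which proves the claim. Finally,
$$
\min_{i\in R}\|x_i-x_i'\|\le\rho+\ep\le2\delta^{-1}(K\ep)+\ep\le3\delta^{-1}(K\ep).\qedhere
$$
\end{proof}

\section{Applications to the splitting problem for selections}

The following number counts how many times Lemma \ref{key} has to be applied.

\begin{Def}
A nonempty set $S\subset I$ is a \emph{block} if $L_S$ is not injective and $V_P\cap V_Q\ne\{0\}$ for every partition of $S$ into two nonempty sets $P,Q$. The \emph{depth} $d(L)$ is the largest $k\ge0$ for which there are blocks $S_1\supset\dots\supset S_k$ with $V_{S_1}\supsetneq\dots\supsetneq V_{S_k}$.
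\end{Def}

Clearly $d(L_S)\le d(L)\le n$. A minimal set $S$ with noninjective $L_S$ is a block, so $d(L)=0$ if and only if $L$ is injective. If all $L_i$ have the same range, then $d(L)\le1$. For $n=2$ we have $d(L)=2$ if and only if
\begin{equation}\label{two}
V_1\cap V_2\ne\{0\}\quad\text{and, for some $i$,}\quad\ker L_i\ne\{0\},\ \ V_i\ne V_1+V_2 .
\end{equation}

Given $C\ge1$, define
$$
\psi_0(s)=Cs,\qquad\psi_{k+1}(s)=C\delta^{-1}(\psi_k(s)),
$$
with $\delta^{-1}(\infty)=\infty$. The value $\psi_k(s)$ is nondecreasing in $s$, $k$ and $C$, and tends to zero as $s\to0$. For the class $\K_q(c,D)$ we have $\psi_k(s)=O(s^{1/q^k})$ as $s\to0$.

\begin{Th}\label{main}
Let $L$ satisfy \eqref{U} and let $D>0$. There is $C=C(L,D)$ such that the following holds. Let $A_i\in\K(\delta,D)$, let $A_i'$ be uniformly convex, and let $f\in L(A)$, $f'\in L(A')$. If $\|f-f'\|\le\ep$ and $h(A_i,A_i')\le\ep$ for all $i$, then
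$$
\|z(A,f)-z(A',f')\|\le\psi_{d(L)}(\ep).
$$
\end{Th}

\begin{proof}
Put $w=z(A,f)-z(A',f')$ and $d=d(L)$. We use induction on $n$. Every $L_S$ satisfies \eqref{U}. By Lemma \ref{canon} and the induction hypothesis, there is a constant $C$ such that for all nonempty $S\ne I$
\begin{equation}\label{ind}
\|w_S\|\le\psi_{d(L_S)}\bigl(\max\{\ep,\|Lw_S\|\}\bigr).
\end{equation}
We consider three cases. For $n=1$ the second does not occur and \eqref{ind} is not used.

(1) \emph{$L$ is injective.} Then $\|w\|\le\kappa\ep$ by \eqref{kappa}.

(2) \emph{There is a partition of $I$ into nonempty sets $P,Q$ with $V_P\cap V_Q=\{0\}$.} Choose $u$ with $Lu=Lw$ and $\|u\|\le\kappa\ep$. The vector $L(w-u)_P=-L(w-u)_Q$ lies in $V_P\cap V_Q$, so it is zero. Hence $Lw_P$ and $Lw_Q$ have norm at most $\kappa\|L\|\ep$. Applying \eqref{ind} to $P$ and $Q$ and increasing $C$, we obtain the estimate.

(3) \emph{$I$ is a block.} Then $d\ge1$. Put $\eta=3\delta^{-1}(K\ep)$ and $R=\{i\mid\|w_i\|>\eta\}$. The coordinates outside $R$ are bounded by $\eta$, which is at most $\psi_1(\ep)\le\psi_d(\ep)$ for large $C$. Suppose that $R\ne\emptyset$. Then $V_R\ne V_I$ by Lemma \ref{key}. So $R\ne I$, and every chain of blocks inside $R$ can be extended by $I$. Thus $d(L_R)\le d-1$. Moreover,
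$$
\|Lw_R\|\le\|Lw\|+\|Lw_{I\setminus R}\|\le\ep+\|L\|\eta\le(1+\|L\|)\eta .
$$
By \eqref{ind}, $\|w_R\|\le\psi_{d-1}\bigl(3(1+\|L\|)\delta^{-1}(K\ep)\bigr)$. This is at most $\psi_d(\ep)$ with a larger constant $C$.
\end{proof}

\begin{Th}\label{split}
Let $L$ satisfy \eqref{U} and let $(T,\rho)$ be a metric space. Suppose that $F_i:T\to2^{E_i}$ have images in $\K(\delta,D)$, that $f(t)\in L(F(t))$, and that
$$
h(F_i(t),F_i(t'))\le\omega(\rho(t,t')),\qquad\|f(t)-f(t')\|\le\omega(\rho(t,t'))
$$
for all $i$ and $t,t'\in T$. Then $(f_1(t),\dots,f_n(t))=z(F(t),f(t))$ is a splitting of $f$, and
$$
\|f_i(t)-f_i(t')\|\le\psi_{d(L)}\bigl(\omega(\rho(t,t'))\bigr).
$$
In particular, uniformly continuous data have a uniformly continuous splitting. Lipschitz data with images in $\K_q(c,D)$ have a splitting which is H\"older at small distances with exponent $1/q^{d(L)}\ge1/q^n$.
\end{Th}

\begin{proof}
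Apply Theorem \ref{main} with $A=F(t)$ and $A'=F(t')$.
\end{proof}

\begin{Remark}
Let $n=2$ and let $L$ be a surjection satisfying \eqref{trans}. For $v\in E_1$ choose $u\in X$ with $Lu=L_1v$ and $\|u\|\le\kappa\|L_1v\|$. Applying \eqref{trans} to $(v,0)-u$, we get $\|v\|\le\kappa(1+1/c)\|L_1v\|$. The same holds for $L_2$. So both operators are injective with closed range, \eqref{U} holds, and $d(L)\le1$. Thus in the situation of \cite[Theorem 3.2]{BR2} the splitting has modulus $C\delta^{-1}(C\omega)$, whatever the moduli of convexity of the spaces. In Hilbert spaces, with $q=2$, the exponent $1/4$ is replaced by $1/2$.
\end{Remark}

\begin{Remark}
Theorem \ref{main} involves the modulus of only one of the two families of sets. Hence, under \eqref{U}, the same formula gives a continuous splitting over any topological space whenever $f$ is continuous and the $F_i$ are Hausdorff continuous with uniformly convex images. No common modulus is needed.
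\end{Remark}

In a Minkowski sum one summand may be an arbitrary closed convex set. The next statement sharpens \cite[Lemma 3.1]{BR2} and extends it to moving sets and several summands.

\begin{Corol}
Let $F_0,\dots,F_n:T\to2^E$ and $f(t)\in F_0(t)+\dots+F_n(t)$ have modulus of continuity $\omega$. Suppose that $F_0$ has closed convex images and that $F_1,\dots,F_n$ have images in $\K(\delta,D)$. Then $f=f_0+\dots+f_n$, where $f_i$ is a selection of $F_i$ with modulus of continuity $C\delta^{-1}(C\omega)$, and $C$ depends only on $n$ and $D$.
\end{Corol}

\begin{proof}
Let $Lx=x_1+\dots+x_n$ and $G(t)=f(t)-F_0(t)$. Then $\kappa=1$, $\|L\|=n$, and $G$ has modulus of continuity $2\omega$. Put $(f_1(t),\dots,f_n(t))=z(F(t),G(t))$ and $f_0=f-f_1-\dots-f_n$. Apply Lemma \ref{key} with $R=\{i\}$ for each $i\in I$.
\end{proof}

We turn to lower semicontinuous mappings, for which the problem was originally posed.

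\begin{Th}\label{lsc}
Let $L$ satisfy \eqref{W} and let $T$ be paracompact. Suppose that the mappings $F_i:T\to2^{E_i}$ are lower semicontinuous and that their images belong to $\K(\delta,D)$ and are not singletons. Then every continuous selection $f(t)\in L(F(t))$ has a continuous splitting. Under \eqref{U}, singletons may be allowed.
\end{Th}

\begin{proof}
By Michael's theorem it suffices to show that $H(t)=H(F(t),f(t))$ is lower semicontinuous. We measure distances to $H(t)$ in the norm $|x|=\sum_i\|x_i\|$. Suppose that $x\in H(t_0)$ and that $\dist(x,H(t_\alpha))$ is bounded away from zero along a net $t_\alpha\to t_0$.

Choose $x^\alpha\in F(t_\alpha)$ with $x^\alpha\to x$, and $y^\alpha\in H(t_\alpha)$ with $|y^\alpha-x|\le\frac32\dist(x,H(t_\alpha))$. The net $y^\alpha$ is eventually bounded. Passing to a subnet, we may assume that $\|y_i^\alpha-x_i\|\to r_i$ for each $i$. Then $r=\sum_ir_i>0$ and
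\begin{equation}\label{far}
\liminf\dist(x,H(t_\alpha))\ge2r/3 .
\end{equation}
Let $R=\{i\mid r_i>0\}$. By \eqref{W} there is $S\supset R$ with $V_S=\cl V_R$. Under \eqref{U} we take $S=R$.

Put $m^\alpha=y^\alpha+\frac12(x^\alpha-y^\alpha)_R\in F(t_\alpha)$. Then $|m^\alpha-x|\to r/2$. Since $L(y^\alpha-x^\alpha)\to0$ and $(y^\alpha-x^\alpha)_{I\setminus R}\to0$, the vectors
$$
e^\alpha=f(t_\alpha)-Lm^\alpha=\tfrac12L(y^\alpha-x^\alpha)_R\in V_R
$$
tend to zero. For some $b>0$ we eventually have $B_b(m_i^\alpha)\subset F_i(t_\alpha)$ for all $i\in R$.

For $j\in S\setminus R$, approximate two distinct points of $F_j(t_0)$ by points of $F_j(t_\alpha)$ and take their midpoints. After decreasing $b$, this gives a convergent net $a_j^\alpha$ with $B_b(a_j^\alpha)\subset F_j(t_\alpha)$ eventually. Let $v^\alpha\in X_{S\setminus R}$ have the coordinates $a_j^\alpha-m_j^\alpha$. This net converges to some $v$, and $Lv\in\cl V_R$. Choose $w\in X_R$ with $\|L(v+w)\|<b/(2\kappa)$. Then choose $\lambda\in(0,1/2)$ such that
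$$
\lambda\|w\|\le b/2,\qquad\lambda(|v|+|w|+nb)<r/6 .
$$

Put $\xi^\alpha=m^\alpha+\lambda(v^\alpha+w)$. Eventually $B_{\lambda b}(\xi_i^\alpha)\subset F_i(t_\alpha)$ for all $i\in S$. For $i\in R$ this holds because $\lambda\|w\|+\lambda b\le b$, and for $i\in S\setminus R$ it holds by convexity. The vector
$$
f(t_\alpha)-L\xi^\alpha=e^\alpha-\lambda L(v^\alpha+w)\in V_S
$$
eventually has norm less than $\lambda b/\kappa$. By \eqref{kappa} it equals $Lu^\alpha$ with $u^\alpha\in X_S$ and $\|u^\alpha\|\le\lambda b$. Thus $\xi^\alpha+u^\alpha\in H(t_\alpha)$, while
$$
\limsup|\xi^\alpha+u^\alpha-x|\le r/2+\lambda(|v|+|w|+nb)<2r/3 .
$$
This contradicts \eqref{far}.
\end{proof}

\section{Necessity of the conditions and exactness of the estimates}

A space containing a uniformly convex set with more than one point has an equivalent uniformly convex norm \cite[Theorem 2.3]{BR2}. Conditions \eqref{U} and \eqref{W} do not depend on the choice of equivalent norms. So the assumption on the spaces in the next theorem costs nothing.

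\begin{Th}\label{necessity}
Let the spaces $E_i$ be uniformly convex, and let $B$ be the product of their closed unit balls. The mapping $L:B\to L(B)$ has a uniformly continuous right inverse if and only if \eqref{U} holds. It has a continuous right inverse if and only if \eqref{W} holds.
\end{Th}

\begin{proof}
A right inverse is a splitting for $T=L(B)$, $F(t)=B$ and $f(t)=t$. So sufficiency follows from Theorems \ref{split} and \ref{lsc}. We prove necessity in three steps.

\emph{Step 1.} Suppose that $V_S$ is not closed, and that there are $p_k\in E^*$ and $c>0$ with
\begin{equation}\label{pk}
\|L_S^*p_k\|\to0,\qquad\|L_j^*p_k\|\ge c\quad\text{for all }j\notin S\text{ and all }k .
\end{equation}
Let $v^k\in X_{I\setminus S}$ have unit coordinates satisfying $\la L_j^*p_k,v_j^k\ra=\|L_j^*p_k\|$.

Fix $\eta>0$. The operator induced by $L_S$ on $X_S/\ker L_S$ is not bounded below. So there is $u\in B\cap X_S$ with $\dist(u,\ker L_S)>1/2$ and $\|Lu\|<\eta$. Then $2Lu$ does not belong to $L(B\cap X_S)$, and this set is closed by reflexivity.

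Let $y^{k,\pm}\in B$ be any points with $Ly^{k,\pm}=L(v^k\pm u)$. Applying $p_k$, we get
$$
\sum_{j\notin S}\la L_j^*p_k,v_j^k-y_j^{k,\pm}\ra=\la L_S^*p_k,y_S^{k,\pm}\mp u\ra\to0 .
$$
All terms on the left are nonnegative. By \eqref{pk} and uniform convexity, $y_j^{k,\pm}-v_j^k\to0$ for $j\notin S$. Hence $L(y^{k,+}-y^{k,-})_S\to2Lu$, and therefore
\begin{equation}\label{jump}
\|y^{k,+}-y^{k,-}\|>1\quad\text{for large }k .
\end{equation}
The points $L(v^k\pm u)\in L(B)$ are within $\eta$ of $Lv^k$, and $\eta$ is arbitrary. So no right inverse is uniformly continuous.

\emph{Step 2.} Suppose that \eqref{U} fails. Take a maximal set $S$ for which $V_S$ is not closed. It suffices to verify \eqref{pk}, which is trivial if $S=I$.

We use the fact that an operator between Banach spaces is onto if and only if its adjoint is bounded below. For $j\notin S$ the space $V_{S\cup\{j\}}$ is closed. The operator $L_{S\cup\{j\}}$ maps onto it, and $L_S$ does not. So there are unit functionals $p_k^j$ on this space with $\|L_S^*p_k^j\|\to0$ and $\liminf_k\|L_j^*p_k^j\|>0$. Extend them to $E$ with the same norm.

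Fix a free ultrafilter $\mathcal U$ on the natural numbers. For $j\notin S$ define a seminorm on $\R^{I\setminus S}$ by
$$
\nu_j(\lambda)=\lim_{k\to\mathcal U}\Bigl\|L_j^*\sum_{i\notin S}\lambda_ip_k^i\Bigr\| .
$$
No $\nu_j$ is identically zero. A real vector space is not a finite union of proper subspaces, so some $\lambda$ has $\nu_j(\lambda)>0$ for all $j\notin S$. A subsequence of $p_k=\sum_i\lambda_ip_k^i$ satisfies \eqref{pk}.

\emph{Step 3.} Suppose that $\cl V_S$ is not a partial range. Add to $S$ all $j$ with $V_j\subset\cl V_S$. The closure is unchanged, so $V_S$ is not closed. For each $j\notin S$, the functionals vanishing on $V_S+V_j$ form a proper subspace of the annihilator of $V_S$. Hence there is $p$ with $L_S^*p=0$ and $L_j^*p\ne0$ for all $j\notin S$.

Apply Step 1 with $p_k=p$. Then $v^k=v$ depends neither on $k$ nor on $\eta$. By \eqref{jump}, no right inverse is continuous at $Lv$.
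\end{proof}

\begin{Example}
Let $L(u,v)=Qu+v$, where $Q$ is a compact operator on $\ell_2$ with dense range. Then \eqref{W} holds and \eqref{U} fails. So continuous splittings exist in the setting of Theorem \ref{lsc}, but uniformly continuous ones fail to exist even for two fixed balls. If the range of $Q$ is infinite-dimensional and not dense, continuous splitting fails as well.
\end{Example}

To test the exponents we consider norms satisfying
\begin{equation}\label{qconv}
\left\|\frac{x+y}2\right\|^q\le\frac{\|x\|^q+\|y\|^q}2-c_0\|x-y\|^q
\end{equation}
for some $c_0>0$ and all $x,y$. This is equivalent to a modulus of convexity of power type $q$ \cite{BCL}. Hilbert norms satisfy \eqref{qconv} for all $q\ge2$. Every uniformly convex space has an equivalent norm satisfying it for some $q$ \cite{Pisier}.

For a point $x$, a functional $a$ and $\theta\in[0,1]$ put
$$
P(x,a,\theta)=\{y\mid\|y-x\|^q\le\la a,y-x\ra+\theta\}.
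$$
On $P(x,a,0)$ we have $\la a,y-x\ra\ge0$, with equality only for $y=x$.

\begin{Lm}\label{test}
Suppose that the norm satisfies \eqref{qconv}.

{\rm(a)} For each $M$ there are $c$ and $D$ such that every nonempty intersection of sets $P(x,a,\theta)$ with $\|a\|\le M$ belongs to $\K_q(c,D)$.

{\rm(b)} Let $a\ne0$ and $\la a,v\ra=0$. For small $\tau>0$ there are sets $A,A'$ in a class $\K_q(c,D)$ independent of $\tau$ such that $a\ge0$ on $A\cup A'$ and
$$
A\cap\ker a=\{0\},\qquad A'\cap\ker a=\{\tau v\},\qquad h(A,A')=O(\tau^q).
$$
Both sets contain a ball independent of $\tau$.
\end{Lm}

\begin{proof}
(a) Since $q\ge2$, the set $P(x,a,\theta)$ lies in $B_{M+1}(x)$. The convex function $y\mapsto\|y-x\|^q-\la a,y-x\ra-\theta$ is Lipschitz on $B_{M+2}(x)$ with a constant $\Lambda=\Lambda(M,q)$. By \eqref{qconv}, its value at the midpoint of two points $y,y'\in P(x,a,\theta)$ is at most $-c_0\|y-y'\|^q$. So we can take $c=\min\{1,c_0/\Lambda\}$ and $D=2M+2$. The class $\K_q(c,D)$ is stable under nonempty intersections.

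(b) Put $\theta=\|\tau v\|^q$ and
$$
A=P(0,a,0)\cap P(\tau v,a,\theta),\qquad A'=P(0,a,\theta)\cap P(\tau v,a,0).
$$
Then $0\in A$ and $\tau v\in A'$, and the assertions about $a$ follow.

Let $g(y)=\max\{\|y\|^q,\|y-\tau v\|^q\}-\la a,y\ra$. Both sets contain $\{g\le0\}$ and lie in $\{g\le\theta\}$. Fix $y_0$ with $\|y_0\|^q<\la a,y_0\ra$. There is $b>0$ such that, for all small $\tau$, we have $\theta\le b$ and $g\le-b$ on a fixed ball centered at $y_0$. If $y\in A\cup A'$, then $g(y+\frac\theta b(y_0-y))\le0$ by convexity. Hence $h(A,A')\le D\theta/b$.
\end{proof}

\begin{Th}\label{exact}
Let $n=2$ and $\dim X\ge3$, and let the norms of $E_1,E_2$ satisfy \eqref{qconv}. Suppose that $L$ satisfies \eqref{U}, that $L_1,L_2\ne0$, and that $d=d(L)\ge1$. Then there are $c,D,c_1>0$ with the following property. For every small $\ep>0$ there are sets $A_i,A_i'\in\K_q(c,D)$ with $h(A_i,A_i')\le\ep$ such that $H(A,0)$ and $H(A',0)$ are nonempty and
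$$
\|y-y'\|\ge c_1\ep^{1/q^d},\qquad\forall y\in H(A,0),\ \forall y'\in H(A',0).
$$
If $d=1$, all the sets contain balls of a fixed radius.
\end{Th}

\begin{proof}
In both cases below $h(A_i,A_i')=O(\tau^q)$, and we take for $\tau$ a small fixed multiple of $\ep^{1/q}$.

\emph{The case $d=1$.} We first find $v\in\ker L$, $p\in E^*$ and an index $i$ with
$$
\la p,L_1v_1\ra=\la p,L_2v_2\ra=0,\qquad v_i\ne0,\qquad L_i^*p\ne0 .
$$
If some $L_i$ is not injective, take a nonzero $v\in\ker L_i$ and any $p$ with $L_i^*p\ne0$. Otherwise take any nonzero $v\in\ker L$; both its coordinates are nonzero. In this case $\dim V_i\ge2$ for some $i$, and we take $p$ vanishing at $L_1v_1=-L_2v_2$ but not on $V_i$.

For $j=1,2$ define the sets as follows. If $L_j^*p\ne0$, take $A_j,A_j'$ from Lemma \ref{test}(b) for $L_j^*p$ and $v_j$. If $L_j^*p=0$, put $A_j=A_j'=B_1(0)=P(0,0,1)$. Then $0\in H(A,0)$, and $\tau v\in H(A',0)$ for small $\tau$.

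For $y\in H(A,0)$, the nonnegative numbers $\la L_j^*p,y_j\ra$ have sum zero. Hence $y_i=0$. In the same way $y_i'=\tau v_i$ for $y'\in H(A',0)$. So $\|y-y'\|\ge\tau\|v_i\|$.

\emph{The case $d=2$.} We may assume that \eqref{two} holds with $i=1$. Choose a unit vector $k\in\ker L_1$ and vectors $u,v$ with $w=L_1u=-L_2v\ne0$. Since $V_1$ is closed and does not contain $V_2$, there is $p$ with $L_1^*p=0$ and $L_2^*p\ne0$. Then $\la L_2^*p,v\ra=0$. Take $A_2,A_2'$ from Lemma \ref{test}(b) for $L_2^*p$ and $v$.

Choose $p'$ with $\la p',w\ra=1$ and put
$$
a=L_1^*p',\qquad x=\tau u+\tfrac12\tau^{1/q}k,\qquad A_1=A_1'=P(0,a,0)\cap P(x,-a,0).
$$
We have $\la a,x\ra=\tau$, and $\frac14\tau^{1/q}\le\|x\|\le\tau^{1/q}$ for small $\tau$. So $0,x\in A_1$. It follows that $(0,0)\in H(A,0)$ and $(x,\tau v)\in H(A',0)$.

Let $y\in H(A,0)$ and $y'\in H(A',0)$. Applying $p$ to the equations $Ly=Ly'=0$, we get $y_2=0$ and $y_2'=\tau v$. Hence $L_1y_1=0$ and $L_1y_1'=\tau w$. Applying $p'$, we get $\la a,y_1\ra=0$ and $\la a,y_1'-x\ra=0$. Thus $y_1=0$, $y_1'=x$, and $\|y-y'\|\ge\frac14\tau^{1/q}$.
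\end{proof}

\begin{Remark}
Let $T$ be the set of all the products $A,A'$ in Theorem \ref{exact}, with the Hausdorff metric. Put $F(A)=A$ and $f=0$. These data are Lipschitz, and no splitting has modulus of continuity $o(\ep^{1/q^d})$. So the order in Theorem \ref{split} is exact for each such operator. For $d=1$ it is exact even among the images admitted in \cite{BR2}. The case $\dim X=2$ is a true exception: there $H(A,f)$ is a segment whose midpoint depends on the data in a Lipschitz way.
\end{Remark}

The last example shows that the exponent $1/q^n$ cannot be improved for any $n$. It adapts the chains of inequalities $x_{i+1}^2\le x_i$ that are customary in the theory of error bounds \cite{WP,Sturm}.

\begin{Example}
Let each $E_i$ be the Euclidean space $\R^3$, with points $y_i=(a_i,b_i,c_i)$. Define a surjection onto $\R^{2n}$ by
$$
Ly=(a_1,\ b_1,\ a_2-c_1,\ b_2+c_1,\ \dots,\ a_n-c_{n-1},\ b_n+c_{n-1}).
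$$
For small $\ep>0$ put $\ep_0=\ep$ and $\ep_i=\frac12\ep_{i-1}^{1/q}$. Let $e_1,e_2$ be the first two coordinate functionals, and let
$$
x_i=(0,\ep_{i-1},0),\qquad x_i'=(\ep_{i-1},0,\ep_i),\qquad A_i=P(x_i,e_1,0)\cap P(x_i',e_2,0).
$$
For small $\ep$ we have $\|x_i-x_i'\|^q\le\ep_{i-1}$, so $x_i,x_i'\in A_i$. The sets $A_i$ lie in a fixed class $\K_q(c,D)$ and contain a fixed ball centered at $(\frac14,\frac14,0)$. On $A_i$, the coordinate $a_i$ vanishes only at $x_i$, and $b_i$ vanishes only at $x_i'$. We have
$$
Lx=(0,\ep,\ 0,\ep_1,\ \dots,\ 0,\ep_{n-1}),\qquad Lx'=(\ep,0,\ 0,\ep_1,\ \dots,\ 0,\ep_{n-1}).
$$

Let $y\in A$. If $Ly=Lx$, then successively $a_1=0$, $y_1=x_1$, $a_2=0$, $y_2=x_2$, and so on. Thus $y=x$. If $Ly=Lx'$, then successively $b_1=0$, $y_1=x_1'$, $b_2=0$, and so on. Thus $y=x'$. Both solutions are therefore unique, and
$$
\|Lx-Lx'\|=\sqrt2\,\ep,\qquad\|x-x'\|\ge\ep_n\ge\tfrac14\ep^{1/q^n}.
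$$
In particular $d(L)=n$, by Theorem \ref{main}.
\end{Example}

For $n\ge3$ we do not claim that $1/q^{d(L)}$ is the best exponent for each individual operator. Exactness has been proved here only for moduli of power type, whereas the criteria and the upper estimates hold for all moduli.

\end{document}
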